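\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\gb}{\gamma^{\rm bdd}}

\title{The largest quantum speedup for coset identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown element of a group $G$ permutes a set of $n$ points, and we wish to learn which coset of a fixed subgroup $H$ contains it. We determine how much quantum queries can help. For all $G$ and $H$, abelian or not, the success probability of a $t$-query quantum algorithm is matched by a classical algorithm with $O(t^2\log n)$ queries. This bound is optimal up to a constant factor when $\log n\ge t^{\epsilon}$, and up to a factor $O(\log t)$ whenever $n\ge t^5$. The extremal problems ask for the value of a linear map on a binary linear code, and their quantum algorithms are exact and nonadaptive. One family is explicit: it needs $t^{2-o(1)}$ classical queries, yet a Clifford circuit of size $t^{1+o(1)}$ solves it with one round of $t$ queries. We also show that the largest ratio between the base size of a permutation group and its quantum base size is $(1+o(1))\log_2 n$.
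\end{abstract}

\section{Introduction}

In an oracle problem a learner puts questions to a black box in order to discover something about its contents. A quantum learner may ask in superposition. How many questions this saves depends on what is promised about the box. For some promises the saving is exponential \cite{Simon}, while with no promise at all it is polynomial \cite{BBCMW}. What happens when the promise is that the possible boxes form a group?

Let a finite group $G$ act on a set $\Omega$ of $n$ points, and let $H\le G$. The oracle hides an element $g\in G$ and answers the query $\omega$ with $g\omega$. The learner must name the coset $gH$. This is the \emph{coset identification} problem of Copeland and Pommersheim \cite{CP}, who extended to arbitrary groups a framework built by Zhandry \cite{Zha} for abelian ones. It contains the Bernstein--Vazirani problem \cite{BV}, parity and group summation, polynomial interpolation \cite{CvDHS,CCH}, and several problems about matrix-vector products \cite{CHL}.

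Both \cite{CP} and \cite{Zha} give exact formulas for the best quantum success probability, but the formulas do not show how it compares with the classical one. A stated motivation of \cite{CP} was to find out whether nonabelian symmetry leads to substantial speedups. Their best example, an action of the Heisenberg group, saves a factor of order $\log n$, as the Bernstein--Vazirani algorithm does. To our knowledge no larger saving was known for any coset identification problem, and no general bound ruled out an exponential one.

We settle this question. Let $C(t,n)$ be the largest classical query complexity of an instance on at most $n$ points that can be solved with $t$ quantum queries. Our main result, Theorem \ref{main}, shows that
$$
C(t,n)=\Theta_\epsilon(t^2\log n)\quad\text{for }\log n\ge t^{\epsilon},
$$
and that $C(t,n)$ lies between $\Omega(t^2\log n/\log t)$ and $O(t^2\log n)$ for all $n\ge t^5$. Apart from the factor $\log n$, then, the largest speedup is quadratic. The upper bound holds for every group. The lower bounds use elementary abelian $2$-groups, so in this worst-case sense nonabelian groups add at most a factor $O(\log t)$.

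The quadratic speedup does not come from amplitude amplification. All queries are made at once, and the algorithm never errs. The following special case gives the flavor. We are told linear maps $\phi_1,\dots,\phi_t:\F_2^d\to\F_2^r$ and given oracles for functions $f_1,\dots,f_t:\F_2^r\to\F_2$. We are promised that
\begin{equation}\label{split}
f_1(\phi_1u)+\dots+f_t(\phi_tu)=\langle \ell,u\rangle\qquad\text{for all }u\in\F_2^d,
\end{equation}
and asked for $\ell$. A quantum learner runs the Bernstein--Vazirani algorithm on the left side, using one query to each $f_i$. A classical learner can evaluate the left side at $d$ points, using $td$ queries. We give explicit maps, with $d=t^{1-o(1)}$ and $r=t^{o(1)}$, for which no classical method is much better.

The closest general results concern the identification of an oracle from an arbitrary class. Servedio and Gortler \cite{SG} showed that $t$ quantum queries can then be replaced by $O(t^3\log n)$ classical ones. Arunachalam, Gilani and Mande \cite{AGM} recently disproved the bound $O(t^2+t\log n)$ conjectured by At{\i}c{\i} and Servedio \cite{AS}. Those results do not cover our problem, in which the learner finds only the coset and may be unable to identify the oracle. Indeed, we show that when $H$ is trivial the classical complexity is at most $(1+o(1))\,t\log_2 n$. This gives a sharp comparison of the classical and quantum base sizes of a permutation group, whose relationship was posed as a question in \cite{CP}.

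Section \ref{sec:2} sets up the model and states the main theorem. Section \ref{sec:3} proves the classical simulation, and Section \ref{sec:4} applies the same ideas to base sizes. In Section \ref{sec:5} we build matching examples from expanders, including the explicit family. In Section \ref{sec:6} we obtain the quadratic speedup with $n$ polynomial in $t$, using random sparse codes. Section \ref{sec:7} compares the results with known examples and records what remains open.

We write $\log$ for $\log_2$ and $[k]$ for $\{1,\dots,k\}$. For a group $K$ and a set or tuple of points $\Delta$, the pointwise stabilizer is $K_\Delta$. The \emph{weight} of a vector in $\F_2^S$ is the size of its support. No character theory is needed.

\section{Learning from permutation oracles}\label{sec:2}

An \emph{instance} is a triple $(G,\Omega,H)$ as above. Success probabilities are averaged over a uniformly random $g\in G$. The classical query complexity is the least number of queries giving success probability at least $2/3$. By Lemma \ref{classical} below, it is also the number needed for certainty.

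The quantum oracle of \cite{CP} is the in-place oracle $|\omega\rangle\mapsto|g\omega\rangle$. For our upper bounds we allow more. A query may be any unitary whose matrix entries, as functions of $g$, are linear combinations of the indicators $[g\omega=\omega']$. This covers the in-place oracle, its inverse, the two-register oracle $|\omega,b\rangle\mapsto|\omega,b\oplus g\omega\rangle$, and their controlled versions. For general problems these models can differ exponentially \cite{EGR}. The algorithms we construct use only the in-place oracle.

Let $C(t,n)$ be the maximum classical query complexity over all instances with $|\Omega|\le n$ for which some $t$-query quantum algorithm succeeds with probability at least $2/3$.

\begin{thm}\label{main}
\begin{enumerate}
\item For all $t\ge1$ and $n\ge2$ we have $C(t,n)\le 2t\lceil 2t\log n\rceil$.
\item For each $\epsilon>0$ there are $c_\epsilon>0$ and $t_\epsilon$ such that $C(t,n)\ge c_\epsilon\, t^2\log n$ whenever $t\ge t_\epsilon$ and $\log n\ge t^\epsilon$.
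\item There is $c_0>0$ such that $C(t,n)\ge c_0\, t^2\log n/\log t$ for all sufficiently large $t$ and all $n\ge t^5$.
\end{enumerate}
In the instances proving (2) and (3), $G$ is an elementary abelian $2$-group and the quantum algorithm is exact and nonadaptive. A classical algorithm using at most the stated number of queries succeeds with probability $2^{-\Omega(t)}$.
\end{thm}

\subsection{Classical and quantum algorithms}

\begin{lem}\label{classical}
The best success probability of a classical algorithm with $L$ queries is
$$
\max_{\Delta\subseteq\Omega,\ |\Delta|\le L}\ \frac1{[G_\Delta:H_\Delta]}.
$$
It is achieved by a deterministic nonadaptive algorithm.
\end{lem}

\begin{proof}
By averaging it is enough to consider decision trees. The elements reaching a given leaf form a coset $g_0G_\Delta$, where $\Delta$ is the set queried on the way to that leaf. This coset meets $[G_\Delta:H_\Delta]$ cosets of $H$, in parts of equal size. So the conditional success probability at the leaf is at most $1/[G_\Delta:H_\Delta]$. Querying the best $\Delta$ and naming any consistent coset attains the maximum.
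\end{proof}

Let $\mathcal P_t$ be the span of the functions $g\mapsto[g\bar x=\bar y]$ with $\bar x,\bar y\in\Omega^t$. The next lemma is the polynomial method \cite{BBCMW} in our setting.

\begin{lem}\label{poly}
The final state of a $t$-query quantum algorithm has the form
$$
|\psi_g\rangle=\sum_{\bar x,\bar y\in\Omega^t}[g\bar x=\bar y]\,v_{\bar x,\bar y},
$$
where the vectors $v_{\bar x,\bar y}$ do not depend on $g$. The probability of each output belongs to $\mathcal P_{2t}$.
\end{lem}

\begin{proof}
Expanding each of the $t$ queries in the indicators gives the first claim. For the second, substitute this expansion in $\langle\psi_g|\Lambda|\psi_g\rangle$, where $\Lambda$ is an element of the final POVM.
\end{proof}

\subsection{Linear instances}

All our examples are built from a finite set $S$, a subspace $Z\le\F_2^S$, and a surjective linear map $\lambda:Z\to\F_2^d$. Put
$$
G=(\ker\lambda)^\perp,\qquad H=Z^\perp,\qquad \Omega=S\times\F_2,
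$$
and let $f\in G$ act by $(p,b)\mapsto(p,b+f(p))$. The in-place oracle is then the usual oracle for the Boolean function $f$. For each $f\in G$ there is a unique $\ell_f\in\F_2^d$ such that
$$
\langle f,z\rangle=\langle \ell_f,\lambda z\rangle\qquad\text{for all }z\in Z.
$$
The map $f\mapsto\ell_f$ is linear and onto, with kernel $H$. So the task is to find $\ell_f$. We call this the \emph{linear instance} of $(Z,\lambda)$. For $T\subseteq S$ let $Z_T=Z\cap\F_2^T$ be the space of words of $Z$ supported in $T$, and put
$$
\rho(T)=\dim\lambda(Z_T).
$$

\begin{lem}\label{linear}
\begin{enumerate}
\item Suppose every $u\in\F_2^d$ equals $\lambda z_u$ for some $z_u\in Z$ of weight at most $t$. Then a nonadaptive $t$-query quantum algorithm finds $\ell_f$ with certainty.
\item The best classical success probability with $L$ queries is $\max_{|T|\le L}2^{\rho(T)-d}$.
\end{enumerate}
\end{lem}

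\begin{proof}
(1) This is the algorithm of \cite{BV}, in the form used in \cite{Zha}. Start with $2^{-d/2}\sum_u|u\rangle$. Controlled on $u$, prepare $t$ query registers. Use the state $|p\rangle|-\rangle$ for each $p$ in the support of $z_u$, and fill the remaining registers with $|p_0\rangle|+\rangle$ for a fixed $p_0\in S$. The queries multiply this branch by $(-1)^{\langle f,z_u\rangle}=(-1)^{\langle\ell_f,u\rangle}$. Undoing the preparation and applying Hadamard gates leaves $|\ell_f\rangle$.

(2) Let $T$ be the projection of $\Delta$ to $S$. Then $G_\Delta=(\ker\lambda+\F_2^T)^\perp$ and $H_\Delta=(Z+\F_2^T)^\perp$. The difference of their dimensions is
$$
(\dim Z-\dim Z_T)-\big(\dim\ker\lambda-\dim(Z_T\cap\ker\lambda)\big)=d-\rho(T).
$$
Now apply Lemma \ref{classical}.
\end{proof}

In words: we want every single value of $\lambda$ to be attained on a small set of coordinates, while no set of moderate size supports many independent values.

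\section{Quadratically many classical queries suffice}\label{sec:3}

Here we prove a stronger form of Theorem \ref{main}(1), valid at every success probability. Throughout the section, fix an instance with $|\Omega|=n\ge2$ and a $t$-query quantum algorithm with success probability $P>0$.

\begin{thm}\label{simulation}
There is a deterministic nonadaptive classical algorithm with at most $2t\lceil2t\log n\rceil$ queries whose success probability is at least $P$. If $P>1/2$, it is always correct.
\end{thm}

The first of the two lemmas we need is an application of the rank method of Boneh and Zhandry \cite{BZ}. The second combines the uselessness argument of Meyer and Pommersheim \cite{MP} with the orbit-stabilizer theorem.

\begin{lem}\label{count}
If every orbit of a subgroup $K\le G$ on $\Omega$ has at most $r$ points, then
$$P\cdot[K:K\cap H]\le(nr)^t.$$
\end{lem}

\begin{lem}\label{halve}
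Let $K\le G$ and $K'=K\cap H$. If $[K:K']>1/P$, then some $\bar x\in\Omega^{2t}$ satisfies
$$[K_{\bar x}:K'_{\bar x}]\le\tfrac12[K:K'].$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{simulation} from Lemmas \ref{count} and \ref{halve}]
Begin with $\Delta=\emptyset$. As long as $[G_\Delta:H_\Delta]>1/P$, apply Lemma \ref{halve} to $K=G_\Delta$ and add the entries of $\bar x$ to $\Delta$. Each round adds at most $2t$ points and at least halves the index. By Lemma \ref{count} the index starts at $[G:H]\le n^{2t}/P$, so there are at most $\lceil2t\log n\rceil$ rounds. Lemma \ref{classical} supplies the algorithm. If $P>1/2$, the final index is less than $2$ and hence equal to $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Choose a coset $g_0K$ on which the average success probability is at least $P$. For $g\in g_0K$, the indicator $[g\bar x=\bar y]$ vanishes unless $\bar y\in g_0K\bar x$, and this set has at most $r^t$ elements. By Lemma \ref{poly}, the states $|\psi_g\rangle$ with $g\in g_0K$ lie in a subspace of dimension at most $(nr)^t$. Let $\Pi$ be the projection onto it.

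The coset $g_0K$ meets $j=[K:K\cap H]$ cosets $X$ of $H$ in parts of equal size. Let $\sigma_X$ be the average final density matrix over the part in $X$, and let $\Lambda_X$ be the POVM element for the answer $X$. Since $\sigma_X\le\Pi$,
$$
P\le\frac1j\sum_X\Tr(\Lambda_X\sigma_X)\le\frac1j\sum_X\Tr(\Lambda_X\Pi)\le\frac{(nr)^t}{j}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{halve}]
We claim that some orbit of $K$ on $\Omega^{2t}$ is not a single orbit of $K'$. Suppose otherwise. Fix $g_0\in G$ and $\bar x\in\Omega^{2t}$. Whether $g$ is uniform in $g_0K$ or in $g_0K'$, the tuple $g\bar x$ is uniform in $g_0K\bar x=g_0K'\bar x$. Hence each function in $\mathcal P_{2t}$ has the same average over a coset of $K$ as over any coset of $K'$ inside it.

Write $g_0K$ as a disjoint union of cosets $g_1K',\dots,g_jK'$, where $j=[K:K']$. The cosets $g_iH$ are distinct. Let $p_i(g)$ be the probability that the algorithm answers $g_iH$, so that $p_i\in\mathcal P_{2t}$. The average success probability on $g_0K$ is
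$$
\frac1j\sum_{i=1}^j\E_{g\in g_iK'}\,p_i(g)=\frac1j\,\E_{g\in g_0K}\sum_{i=1}^jp_i(g)\le\frac1j .
$$
This holds for every $g_0$, so $P\le1/j$, contrary to hypothesis. The claim follows.

Take a $K$-orbit that splits into two or more $K'$-orbits, and choose $\bar x$ in the smallest of them. Then $|K'\bar x|\le\frac12|K\bar x|$, and
$$
[K_{\bar x}:K'_{\bar x}]=[K:K']\,\frac{|K'\bar x|}{|K\bar x|}\le\tfrac12[K:K'].\qedhere
$$
\end{proof}

\section{Application to base sizes}\label{sec:4}

Now let $G$ be a nontrivial permutation group on $n$ points and let $H$ be trivial. The classical query complexity is the \emph{base size} $b$, the least size of a set $\Delta$ with $G_\Delta=1$. The exact and bounded error quantum query complexities are the \emph{quantum base sizes} $\gamma$ and $\gb$ of \cite{CP}. Clearly $1\le\gb\le\gamma\le b$. In this case there is no quadratic speedup.

\begin{thm}\label{base}
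We have $b\le\gb(\log n+\ln\log n+1)+2$. Consequently the maximum of $b/\gb$, and also of $b/\gamma$, over groups of degree $n$ is $(1+o(1))\log n$. If $G$ is primitive, then $b\le4\gb+25$.
\end{thm}

\begin{proof}
Put $t=\gb$. We build a base greedily, as in \cite{Bla}. For $K\le G$ define
$$
\eta(K)=\log|K|-t\log n-\log\tfrac32 .
$$
Let $r$ be the length of a longest orbit of $K$, and let $\omega$ be a point of that orbit. Lemma \ref{count} says that $\eta(K)\le t\log r$. Therefore
$$\eta(K_\omega)=\eta(K)-\log r\le(1-1/t)\,\eta(K).$$
Since $\eta(G)\le t\log n$, after fixing $\lceil t\ln\log n\rceil$ points we reach a stabilizer $K$ with $\eta(K)\le t$. As long as the stabilizer is nontrivial, fixing a point that it moves at least halves its order. So at most $t\log n+t+\log\frac32$ further points complete a base. This proves the inequality.

In the Bernstein--Vazirani problem, $\F_2^m$ acts on $2^{m+1}$ points with $b=m$ and $\gamma=1$. Taking $m=\lfloor\log n\rfloor-1$ and adding fixed points gives the matching lower bound on the two ratios.

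Finally, Halasi, Liebeck and Mar\'oti \cite{HLM} proved that $b\le2\log|G|/\log n+24$ for every primitive group of degree $n$. Lemma \ref{count} gives $|G|\le\frac32n^{2t}$, and so $b<4t+26$.
\end{proof}

\section{Speedups from expanders}\label{sec:5}

In this section we prove Theorem \ref{main}(2) and construct the explicit family. Let $\Sigma=\F_2^m$. Call a map $E=(E_1,\dots,E_k):\Sigma^a\to\Sigma^k$ \emph{$s$-lossless} if
$$
\sum_{y=1}^k|E_y(B)|\ge\tfrac34k|B|\qquad\text{for all }B\subseteq\Sigma^a\text{ with }|B|\le s.
$$
This is the usual vertex expansion condition on the bipartite graph that joins $v$ to the pairs $(y,E_y(v))$.

\begin{thm}\label{network}
Let $h\ge2$ and $k\ge2a$, and put
$$d=ma^h,\qquad L=\tfrac12(k/2)^{h-1}d.$$
Suppose $E:\Sigma^a\to\Sigma^k$ is $s$-lossless with $s\ge L$. Then there is an integer $t_0$ with $k^{h-1}\le t_0\le2k^{h-1}$, and a linear instance on $2^{ma+1}t_0$ points, with the following properties. It is solved exactly by $t_0$ nonadaptive quantum queries. Every classical algorithm with at most $L$ queries succeeds with probability at most $2^{-d/2}$.
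\end{thm}

The case $h=2$ shows the idea. The secret is $\ell=(\ell_1,\dots,\ell_a)$ with $\ell_x\in\Sigma^a$. Choose random masks $r_{x,y}:\Sigma\to\F_2$, and give the learner the $a+k$ functions
$$
f_x(v)=\langle\ell_x,v\rangle+\sum_{y=1}^kr_{x,y}(E_y(v)),\qquad
f'_y(v_1,\dots,v_a)=\sum_{x=1}^ar_{x,y}(v_x).
$$
One suitably chosen value of each function suffices to cancel all masks and obtain any one linear function of $\ell$. To obtain all $d$ bits, a classical learner must remove about $kd$ independent mask bits, and each query yields only one bit.

\subsection{Lossless maps preserve rank}

Let $I$ be a finite set. The map $\tilde E_y(i,v)=(i,E_y(v))$ from $I\times\Sigma^a$ to $I\times\Sigma$ induces a linear map $E_{y*}:\F_2^{I\times\Sigma^a}\to\F_2^{I\times\Sigma}$, which sends $\delta_p$ to $\delta_{\tilde E_y(p)}$. The proof of the next lemma is a version of the unique neighbor argument for expander codes \cite{SS}.

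\begin{lem}\label{rank}
Let $E$ be $s$-lossless, and let $W\le\F_2^{I\times\Sigma^a}$ be a subspace supported on a set $T$ with $|T|\le s$. Then
$$
\sum_{y=1}^k\dim E_{y*}W\ge\frac k2\dim W .
$$
\end{lem}

\begin{proof}
Let $B\subseteq T$ be nonempty. Call $p\in B$ \emph{$y$-isolated in $B$} if no other point of $B$ has the same image under $\tilde E_y$. There are at least $2|\tilde E_y(B)|-|B|$ such points. Applying losslessness separately for each $i\in I$ gives $\sum_y|\tilde E_y(B)|\ge\frac34k|B|$. Hence some point of $B$ is $y$-isolated for at least $k/2$ values of $y$.

By repeatedly removing such points we can order $T$ as $p_1,p_2,\dots$ so that each $p_j$ is $y$-isolated in $\{p_j,p_{j+1},\dots\}$ for at least $k/2$ values of $y$. Call these values \emph{good} for $p_j$.

Choose a basis of $W$ whose vectors have distinct leading positions, where the leading position is the earliest point of the support. Fix $y$, and consider the basis vectors for whose leading position $y$ is good. A nonempty sum of them has leading position $p_j$ with $y$ good for $p_j$. Its image under $E_{y*}$ therefore has a $1$ at $\tilde E_y(p_j)$. So these basis vectors have independent images. Each basis vector is counted for at least $k/2$ values of $y$, and the lemma follows.
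\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{network}]
Regard $u\in\F_2^d$ as an array $u:[a]^h\to\Sigma$. We encode it with $E$ along one axis at a time, as for a tensor product code. For $0\le j\le h-1$ and $\by\in[k]^j$ we define an array $u_{\by}:[a]^{h-j}\to\Sigma$, starting with $u_\emptyset=u$. Given $u_\by$, its lines along the first axis are
$$
\phi_{\by,\bx}(u)=\big(u_\by(1,\bx),\dots,u_\by(a,\bx)\big)\in\Sigma^a,\qquad \bx\in[a]^{h-j-1}.
$$
For $j\le h-2$ and $y\in[k]$ we set $u_{\by y}(\bx)=E_y(\phi_{\by,\bx}(u))$. Call the pairs $(\by,\bx)$ \emph{nodes}. Their number is
$$t_0=\sum_{j=0}^{h-1}k^ja^{h-1-j},$$
which lies between $k^{h-1}$ and $2k^{h-1}$.

Let $S$ be the set of triples $(\by,\bx,v)$ with $(\by,\bx)$ a node and $v\in\Sigma^a$. Let $S_\by\cong[a]^{h-j-1}\times\Sigma^a$ be the part of $S$ with first entry $\by$. For each $u$, let $z_u\in\F_2^S$ be the indicator vector of the $t_0$ points $(\by,\bx,\phi_{\by,\bx}(u))$. Let $Z$ be the span of all the $z_u$.

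Define a linear map
$$
\iota_\by:\F_2^{S_\by}\to\F_2^{[a]^{h-j}\times\Sigma},\qquad \delta_{(\bx,v)}\mapsto\sum_{i=1}^a\delta_{((i,\bx),v_i)}.
$$
It sends $z_u|_{S_\by}$ to the indicator vector of the graph of $u_\by$. On the other hand, for $j\le h-2$ the map $E_{y*}$ sends $z_u|_{S_\by}$ to the indicator vector of the graph of $u_{\by y}$. By linearity,
\begin{equation}\label{consistent}
E_{y*}(z|_{S_\by})=\iota_{\by y}(z|_{S_{\by y}})\qquad\text{for all }z\in Z.
\end{equation}

To define $\lambda z$, take $\iota_\emptyset(z|_{S_\emptyset})$ and apply the linear map sending $\delta_{(\bx,\sigma)}$ to the array with entry $\sigma$ at $\bx$ and zeros elsewhere. Then $\lambda z_u=u$. By Lemma \ref{linear}(1), the linear instance of $(Z,\lambda)$ is solved exactly with $t_0$ nonadaptive queries.

For the classical bound, let $|T|\le L$, and let $W_\by$ be the restriction of $Z_T$ to $S_\by$. As $\lambda z$ depends only on $z|_{S_\emptyset}$, we have $\dim W_\emptyset\ge\rho(T)$. By (\ref{consistent}), the space $E_{y*}W_\by$ is a linear image of $W_{\by y}$. So Lemma \ref{rank} gives
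$$\sum_{y=1}^k\dim W_{\by y}\ge\frac k2\dim W_\by.$$
Applying this $h-1$ times,
$$
|T|\ge\sum_{\by\in[k]^{h-1}}|T\cap S_\by|\ge\sum_{\by\in[k]^{h-1}}\dim W_\by\ge(k/2)^{h-1}\rho(T).
$$
Hence $\rho(T)\le d/2$, and Lemma \ref{linear}(2) completes the proof.
\end{proof}

\subsection{Matching the upper bound}

\begin{lem}\label{randomE}
If $m\ge18$ and $k=16a$, there is a $2^{m/2}$-lossless map $\Sigma^a\to\Sigma^k$.
\end{lem}

\begin{proof}
Choose $E$ uniformly at random. Fix a set $B$ of size $b$ with $1\le b\le2^{m/2}$, and reveal the $kb$ values $E_y(v)$, $v\in B$, one by one. Given the past, each repeats an earlier value with the same $y$ with probability at most $2^{-m/2}$. For $B$ to violate the condition there must be at least $kb/4=4ab$ repeats. This has probability at most $2^{16ab}2^{-2mab}$. There are at most $2^{mab}$ sets of size $b$, so the total failure probability is at most $\sum_{b\ge1}2^{(16-m)ab}<1$.
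\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take
$$
h=\lceil2/\epsilon\rceil+1,\qquad a=\Big\lfloor\tfrac1{16}(t/2)^{1/(h-1)}\Big\rfloor,\qquad k=16a,\qquad m=\Big\lfloor\frac{\log n}{2a}\Big\rfloor .
$$
Then $2k^{h-1}\le t$ and $a\le t^{\epsilon/2}$, so $m\ge t^{\epsilon/2}/2-1$. Once $t$ is large in terms of $\epsilon$, we also have $a^{h-1}\ge t/(2\cdot32^{h-1})$ and $ma\ge\frac14\log n$. Therefore
$$
d=a^{h-1}\cdot ma=\Omega_\epsilon(t\log n),\qquad L=\tfrac12(8a)^{h-1}d=\Omega_\epsilon(t^2\log n).
$$
Moreover $L\le t^{2+\epsilon}m\le2^{m/2}$ for large $t$. So Theorem \ref{network} applies to the map of Lemma \ref{randomE}. The resulting instance uses at most $t$ quantum queries and has at most $2t\sqrt n\le n$ points.
\end{proof}

\subsection{An explicit family}

If $E$ is linear over $\F_2$, so are the maps $\phi_{\by,\bx}$. The group $G$ constructed in Theorem \ref{network} is then exactly the set of tuples of functions satisfying a promise of the form (\ref{split}). Suitable maps $E$ are provided by the following theorem of Guruswami, Umans and Vadhan.

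\begin{thm}[{\cite[Theorem 3.3]{GUV}, with exponent $2$}]\label{guv}
Let $J\in\F_q[Y]$ be irreducible of degree $N$, and let $\mu\ge1$. For $A\in\F_q[Y]$ of degree less than $N$, put $A_i=A^{2^i}\bmod J$ and
$$E_y(A)=(A_0(y),\dots,A_{\mu-1}(y)),\qquad y\in\F_q.$$
Then every set $B$ of at most $2^\mu$ such polynomials satisfies $\sum_{y}|E_y(B)|\ge(q-(N-1)\mu)|B|$.
\end{thm}

\begin{thm}\label{explicit}
For infinitely many $t$ there are explicit linear maps $\phi_1,\dots,\phi_t:\F_2^d\to\F_2^r$, with $d=t^{1-o(1)}$ and $r=t^{o(1)}$, for which problem (\ref{split}) has the following properties.
\begin{enumerate}
\item It is solved with certainty by one round of $t$ queries together with $t^{1+o(1)}$ Clifford gates.
\item A classical algorithm needs $t^{2-o(1)}$ queries to succeed with probability greater than $2^{-d/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
For a large integer $h$ put $a=2^h$ and $\mu=3h^2$. Let $k=q$ be the least power of $2$ with $q\ge4a\mu^2$. Take $\Sigma=\F_q^\mu$, so that $m=\mu\log q$, and apply Theorem \ref{guv} with $N=a\mu$. Since $(N-1)\mu\le q/4$, we obtain a $2^\mu$-lossless map $E:\Sigma^a\to\Sigma^k$. It is $\F_2$-linear because squaring is additive in characteristic $2$.

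We have $\log k=h+O(\log h)$. With $t=t_0$ and $r=ma$ in Theorem \ref{network}, the numbers $\log t$ and $\log d$ are both $h^2+O(h\log h)$, while
$$
\log L=2h^2+O(h\log h),\qquad \log r=h+O(\log h).
$$
In particular $L\le2^\mu$ for large $h$. So Theorem \ref{network} applies and gives (2).

For (1), give each node a register of $r$ qubits, a register holding its name, and a target qubit in the state $|-\rangle$. The registers of the nodes with $\by=\emptyset$ together hold $u$, and we apply Hadamard gates to them. Each of the $a$ symbols in any other node's register is a linear function of one register at the previous level. So each such register can be filled using at most $r^2$ CNOT gates. Now query every node once, undo the CNOT gates, and repeat the Hadamard gates. The result is $|\ell\rangle$, and the number of gates is $O(tr^2+t\log t)$.
\end{proof}

\section{A quadratic speedup with oracles of polynomial size}\label{sec:6}

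The instances above have $n$ superpolynomial in $t$. To prove Theorem \ref{main}(3) we take $Z$ to be a random sparse code and $\lambda$ to be a random linear map. Fix integers $c\ge2^{13}$ and $k\ge4$, and put
$$
M=c^3,\qquad N=\Big\lfloor\frac c{12k}\Big(\frac c2\Big)^k\Big\rfloor,\qquad w=2^{26}c .
$$
Choose $v_1,\dots,v_N\in[M]^k$ independently and uniformly. We think of this as $k$ rounds, where in round $j$ the index $i$ is thrown into the bin $v_i(j)$. Let $S=[N]$ and
$$
Z=\Big\{z\in\F_2^N:\ \sum_{i:\,v_i(j)=y}z_i=0\ \text{ for all }j\in[k],\ y\in[M]\Big\}.
$$
The words of $Z$ are the \emph{even covers} of a random $k$-partite hypergraph. The size at which even covers first appear in random hypergraphs is known from work of Feige, Kim and Ofek \cite{FKO,Fei}; here it is of order $c$. We need to know much more, namely that $r$ independent words cannot fit into fewer than $cr$ coordinates, for $r$ as large as $kc$. This is a lower bound on the generalized Hamming weights \cite{Wei} of $Z$.

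\begin{prop}\label{sparse}
With probability at least $1/2$, every $T\subseteq[N]$ with $|T|\le kc^2$ satisfies $\dim Z_T\le|T|/c$.
\end{prop}

\begin{prop}\label{light}
The expected number of words of weight $w$ in $Z$ is at least $2^{kw}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(3) from Propositions \ref{sparse} and \ref{light}]
We first find one code with both properties. For a set $A\subseteq[N]$ of size $w$, let $\mathcal G_A$ be the event that $\dim Z_T\le|T|/c$ for all $T\subseteq[N]\setminus A$ with $|T|\le kc^2$. This event has probability at least $1/2$. It depends only on the $v_i$ with $i\notin A$, so it is independent of the event that the indicator vector $1_A$ lies in $Z$. Hence the expected number of sets $A$ for which both events occur is at least $2^{kw-1}$.

Fix an outcome with at least that many such sets. Then the set $\mathcal F$ of words of weight $w$ has $|\mathcal F|\ge2^{kw-1}$. Also some $\mathcal G_A$ holds, so
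\begin{equation}\label{null}
\dim Z_T\le\dim Z_{T\setminus A}+w\le kc+w\qquad\text{whenever }|T|\le kc^2 .
\end{equation}

Put $d=kw-2$ and choose a linear map $\lambda:Z\to\F_2^d$ uniformly at random. For independent uniform $z,z'\in\mathcal F$,
$$\Pr[\lambda z=\lambda z']\le2^{-d}+|\mathcal F|^{-1}\le\tfrac32\,2^{-d}.$$
Fix a $\lambda$ whose collision probability on $\mathcal F$ is at most this bound. By Cauchy--Schwarz, $|\lambda(\mathcal F)|\ge\frac23\,2^d$. Thus $\lambda(\mathcal F)$ meets each of its translates, and every $u\in\F_2^d$ is the image of a sum of two words of $\mathcal F$.

By Lemma \ref{linear}(1), the linear instance of $(Z,\lambda)$ is solved exactly with $2w$ nonadaptive queries. By (\ref{null}) and Lemma \ref{linear}(2), a classical algorithm with $kc^2$ queries succeeds with probability at most $2^{kc+w-d}\le2^{-kw/2}$.

Given a large $t$ and $n\ge t^5$, take $c=\lfloor t/2^{27}\rfloor$ and $k=\lfloor\log n/\log t\rfloor-1$. Then $k\ge4$ and $2w\le t$. The instance has $2N\le t^{k+1}\le n$ points, and $kc^2=\Omega(t^2\log n/\log t)$.
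\end{proof}

\subsection{Many words of low weight}

\begin{proof}[Proof of Proposition \ref{light}]
The number $w$ is even and at most $M$. In one round, the probability that $w$ given indices fall two to a bin is
$$
\frac{(w-1)!!\;M(M-1)\cdots(M-w/2+1)}{M^w}\ge\frac{(w/2)!}{(2M)^{w/2}}\ge\Big(\frac w{4eM}\Big)^{w/2}\ge\Big(\frac{2^{11}}c\Big)^w .
$$
Also $N\ge\frac c{24k}(c/2)^k\ge w$. So the expected number of words of weight $w$ is at least
$$
\binom Nw\Big(\frac{2^{11}}c\Big)^{kw}\ge\Big(\frac Nw\cdot\frac{2^{11k}}{c^k}\Big)^w\ge\Big(\frac{2^{10k}}{24k\cdot2^{26}}\Big)^w\ge2^{kw},
$$
where the last step uses $k\ge4$.
\end{proof}

\subsection{No subcode of small support}

A union bound over all subcodes would be far too wasteful. Instead we expose the rounds one at a time and follow the rank of the parity checks.

For a positive integer $b$, call a finite family of vectors over $\F_2$ \emph{$b$-free} if it can be partitioned into $b$ linearly independent subfamilies, some possibly empty. By Edmonds' theorem \cite{Edm}, this holds if and only if every subfamily $B$ has rank at least $|B|/b$. A subfamily of a $b$-free family is $b$-free, and a family that is $b$-free modulo a subspace is $b$-free modulo any smaller subspace.

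\begin{lem}\label{zerosum}
Throw the members of a $b$-free family $\alpha_1,\dots,\alpha_s$ independently and uniformly into $M'$ bins. The probability that every bin sums to zero is at most $(b/M')^{s/2}$.
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_{M'}$ be independent uniform linear functionals on the ambient space, and put
$$Y_i=\frac1{M'}\sum_{y=1}^{M'}(-1)^{\xi_y(\alpha_i)}.$$
By Fourier inversion the probability equals $\E\prod_iY_i$. Each $Y_i$ is an average of $M'$ independent signs, so Khintchine's inequality gives $\E|Y_i|^b\le(b/M')^{b/2}$. Within a linearly independent subfamily the $Y_i$ are independent. Applying H\"older's inequality to the $b$ subfamilies,
$$
\E\prod_i|Y_i|\le\prod_i\big(\E|Y_i|^b\big)^{1/b}\le(b/M')^{s/2}.\qedhere
$$
\end{proof}

\begin{lem}\label{round}
Throw vectors $\alpha_1,\dots,\alpha_s$ independently and uniformly into $M$ bins, and let $F$ be the span of the bin sums. The probability that $\dim F=D$ and that the family is $b$-free modulo $F$ is at most
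$$
\frac1{D!}\Big(\frac{s^2}{2b}\Big)^D\Big(\frac bM\Big)^{s/2}\Big(1+\frac D{\sqrt{bM}}\Big)^s .
$$
\end{lem}

\begin{proof}
If the event occurs, there is a set $Y$ of $D$ bins whose sums form a basis of $F$. Each of these bins is nonempty. None contains exactly one vector, since that vector would vanish modulo $F$. So each contains at least two, and we may assume $2D\le s$.

Fix $Y$. A \emph{pattern} specifies which indices land in $Y$ and in which bins. A pattern with $l$ indices outside $Y$ has probability $M^{-(s-l)}(1-D/M)^l$, and it determines the span $F'$ of the sums in $Y$. For the event to occur with this $Y$, the family must be $b$-free modulo $F'$, and each of the other $M-D$ bins must sum to zero modulo $F'$. By Lemma \ref{zerosum} the conditional probability of this is at most $(b/(M-D))^{l/2}$, which is read as $1$ when $l=0$. The pattern therefore contributes at most
$$M^{-(s-l)}(b/M)^{l/2}.$$

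We sum this over the patterns in which every bin of $Y$ receives at least two indices. First choose two indices for each bin of $Y$, in at most $(s^2/2)^D$ ways, each contributing $M^{-2D}$. Every other index goes either into one of the $D$ bins or outside $Y$, and contributes $D/M+\sqrt{b/M}$ in total. As there are at most $M^D/D!$ choices of $Y$, the probability is at most
$$
\frac1{D!}\Big(\frac{s^2}{2M}\Big)^D\Big(\frac DM+\sqrt{\frac bM}\Big)^{s-2D}
=\frac1{D!}\Big(\frac{s^2}{2b}\Big)^D\Big(\frac bM\Big)^{s/2}\Big(1+\frac D{\sqrt{bM}}\Big)^{s-2D}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
For $T\subseteq[N]$ let $(e_i)_{i\in T}$ be the standard basis of $\F_2^T$. For $0\le j\le k$ let $R_j\le\F_2^T$ be the span of the checks from the first $j$ rounds, that is, of the vectors
$$\sum_{i\in T:\,v_i(j')=y}e_i,\qquad j'\le j,\ y\in[M].$$
Then $\F_2^T/R_k$ is the dual space of $Z_T$, and $e_i$ represents the $i$th coordinate functional. So for $B\subseteq T$, the family $(e_i)_{i\in B}$ has rank $\dim Z_T-\dim Z_{T\setminus B}$ modulo $R_k$.

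Suppose the conclusion fails. Inside a violating set choose a minimal nonempty $T$ with $\dim Z_T\ge|T|/c$. For nonempty $B\subseteq T$, minimality gives $\dim Z_{T\setminus B}\le|T\setminus B|/c$. Hence $(e_i)_{i\in B}$ has rank at least $|B|/c$ modulo $R_k$. Put $s=|T|$ and $b=\min(c,s)$. By Edmonds' theorem the following event occurs:
$$
\mathcal E_T:\quad (e_i)_{i\in T}\text{ is $b$-free modulo }R_k .
$$

We now bound $\Pr[\mathcal E_T]$ for a fixed $T$ with $1\le s\le kc^2$. On $\mathcal E_T$ the family is $b$-free modulo every $R_j$. Let $D_j=\dim R_j-\dim R_{j-1}$, so that $\sum_jD_j\le s$. Conditioned on the first $j-1$ rounds, Lemma \ref{round} applies to round $j$, with $\alpha_i=e_i\bmod R_{j-1}$ and $F=R_j/R_{j-1}$. Multiplying the bounds and summing over the possible values of the $D_j$,
$$
\Pr[\mathcal E_T]\le\Big(\frac bM\Big)^{ks/2}\sum_{D_1+\dots+D_k\le s}\ \prod_{j=1}^k\frac{(s^2/2b)^{D_j}}{D_j!}\Big(1+\frac{D_j}{\sqrt{bM}}\Big)^s .
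$$

We have $s\le k\sqrt{bM}$. Indeed, if $b=c$ then $\sqrt{bM}=c^2$, and otherwise $s=b\le M$. So the inequality of arithmetic and geometric means gives $\prod_j(1+D_j/\sqrt{bM})\le2^k$. Put $\theta=ks/2b$, which is at least $1$. By the multinomial theorem, what remains of the sum is
$$\sum_{D\le s}\frac{(s\theta)^D}{D!}\le(e\theta)^s.$$
Thus $\Pr[\mathcal E_T]\le\big(e\theta(4b/M)^{k/2}\big)^s$. There are at most $(eN/s)^s$ sets of size $s$. Since $b^{k/2-1}\le c^{k/2-1}$, their total contribution is at most
$$
\Big(\frac{e^2kN}{2b}\Big(\frac{4b}M\Big)^{k/2}\Big)^s\le\Big(\frac{4kN}c\Big(\frac2c\Big)^k\Big)^s\le3^{-s}.
$$
Summing over $s\ge1$ gives at most $1/2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Comparison with previously studied problems}\label{sec:7}

\subsection{Earlier examples}

Polynomial interpolation \cite{CvDHS,CCH} and the identification of an element of the symmetric, alternating or Heisenberg group \cite{CP} all have $H$ trivial. Theorem \ref{base} shows that the speedup in any such problem is at most $(1+o(1))\log n$. The Bernstein--Vazirani problem is therefore asymptotically extremal among them. The earlier examples with nontrivial $H$ include group summation \cite{Zha} and the sign of a permutation \cite{CP}, where the speedup is at most about $2$.

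A larger speedup requires the oracle to hold information that the learner never recovers. In our examples this is the position of $f$ within its coset. It cancels in every branch of the quantum algorithm, but it conceals $\ell_f$ from a classical learner.

\subsection{Secret sharing}

A uniformly random $f$ in a coset of $H$ is a sharing of the secret $\ell_f$ into one-bit shares $f(p)$. It is known that if $2t$ classical shares reveal nothing about a secret, then neither do $t$ shares requested in superposition \cite{MP,DFNS}. Our results show that full reconstruction behaves differently. By Section \ref{sec:6}, there are linear schemes with $O(t^5)$ shares in which one superposition request for $t$ shares reveals the whole secret, while $\Omega(t^2)$ classical shares still leave $\Omega(t)$ bits of it undetermined.

\subsection{What remains open}

When $\log n=t^{o(1)}$, our bounds on $C(t,n)$ differ by a factor of order $\log t$. In particular we do not know whether $C(t,t^5)$ has order $t^2$ or $t^2\log t$, or lies in between. We have not studied the range $n<t^5$. Finally, the actions in our examples are intransitive, and it would be interesting to know the largest speedup for transitive ones.

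\end{document}
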